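\documentclass[11pt]{amsart}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb}
\usepackage[a4paper,twoside=false,vmargin={2cm,3cm},includehead]{geometry}
\usepackage{hyperref}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{conjecture}{Conjecture}
\newtheorem{known}{Theorem}
\renewcommand{\theknown}{\Alph{known}}

\newcommand{\N}{\mathbb N}
\newcommand{\Z}{\mathbb Z}
\newcommand{\R}{\mathbb R}
\newcommand{\C}{\mathbb C}
\newcommand{\T}{\mathbb T}
\renewcommand{\P}{\mathbb P}
\newcommand{\e}{\varepsilon}
\newcommand{\cS}{\mathcal S}
\newcommand{\cQ}{\mathcal Q}
\newcommand{\cM}{\mathcal M}
\newcommand{\fm}{\mathfrak m}
\newcommand{\floor}[1]{\lfloor #1\rfloor}
\newcommand{\norm}[1]{\lVert #1\rVert}
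\newcommand{\Bignorm}[1]{\Big\lVert #1\Big\rVert}
\newcommand{\nnorm}[1]{\lvert\!|\!|#1|\!|\!\rvert}
\DeclareMathOperator*{\E}{\mathbb E}

\title{Multiple ergodic averages along the Piatetski-Shapiro primes}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We study multiple recurrence and convergence along a polynomially thin set of primes, namely those of the form $\floor{n^c}$. For every fixed $1<c<1.0001$, we prove that these primes are distributed exactly as all primes are on every nilmanifold, whatever its step. We then show that multiple ergodic averages along them converge in the mean, to the same limit as along all primes. This holds for any number of commuting transformations, and for a single transformation with arbitrary polynomial iterates. The range of $c$ depends neither on the length nor on the degree of the pattern, so Gowers uniformity is not available. We replace it by a covering of the bilinear sums in Vaughan's identity with progressions whose common differences are generic. In particular, the multidimensional and the polynomial Szemer\'edi theorems hold with step $p-1$, where $p$ is a prime of the form $\floor{n^c}$.
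\end{abstract}

\maketitle
\tableofcontents

\section{Introduction and main results}

\subsection{Motivation}

Since Furstenberg's proof of Szemer\'edi's theorem \cite{Fu}, patterns in dense sets of integers have been studied through the averages
\begin{equation}\label{E:general}
\frac1N\sum_{n=1}^N T_1^{a_1(n)}f_1\cdots T_\ell^{a_\ell(n)}f_\ell .
\end{equation}
Here $T_1,\dots,T_\ell$ are commuting invertible measure-preserving transformations of a standard probability space $(X,\mathcal X,\mu)$, a collection that we call a \emph{system}, and the functions $f_j$ are bounded. A basic question is how far the range of $n$ can be thinned out without losing recurrence or convergence.

For the set $\P$ of primes, much is known. Frantzikinakis, Host and Kra \cite{FHK1} treated three-term progressions. Wooley and Ziegler \cite{WZ} handled polynomial iterates of one transformation, and \cite{FHK2} extended this to commuting transformations. Koutsogiannis and Tsinas \cite{KT} reached iterates such as $\floor{p^{3/2}}$ by passing to short intervals, and quantitative bounds for polynomial patterns were recently obtained in \cite{KMTT}. The results for patterns of arbitrary length all rest on the higher order uniformity of the primes, which goes back to Green, Tao and Ziegler \cite{GT1,GT3,GTZ}.

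In these theorems the iterates may be very sparse, but the set over which one averages is not: it has density $1/\log N$. The method depends on this. If a subset of $\{1,\dots,N\}$ has density $N^{-\kappa}$, then degenerate cubes alone make the $U^s$-norm of its normalized indicator unbounded as soon as $\kappa(2^s-1)>s$. Longer patterns need larger $s$. Hence Gowers uniformity cannot give patterns of all lengths along any polynomially thin set of primes.

The classical example of such a set is
\[
\P_c=\P\cap\{\floor{n^c}: n\in\N\},\qquad c>1 .
\]
Piatetski-Shapiro \cite{PS} showed that, for $c<12/11$, it has asymptotically $N^{1/c}/\log N$ elements up to $N$. Linear exponential sums over $\P_c$ were estimated by Balog and Friedlander \cite{BF}, and Mirek proved the pointwise ergodic theorem for single averages along $\P_c$ \cite{Mi1} and Roth's theorem inside it \cite{Mi2}. There are results of higher order too, such as those of Akbal and G\"ulo\u{g}lu \cite{AG} on polynomial phases and of Li and Pan \cite{LP} on long progressions inside $\P_c$. In both, the admissible range of $c$ shrinks to a point as the degree or the length grows. As far as we know, there was no $c>1$ for which Szemer\'edi's theorem was known to hold with differences in $\P_c-1$.

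In this article we prove that it does hold, for all $c$ in a fixed interval, and we identify the limits of the corresponding averages.

\subsection{Main results}

From now on $c$ is a fixed real number with
\[
1<c<1+10^{-4}.
\]
We have not tried to optimize the upper bound. What matters is that it is absolute.

\subsubsection{Comparison on nilmanifolds}

Our first theorem is the number theoretic core of the article. Nilsequences are defined in Section \ref{S:background}; there is no restriction on their step or dimension.

\begin{theorem}\label{T:nil}
For every nilsequence $\psi$, the following limits exist and are equal:
\[
\lim_{N\to\infty}\E_{p\in\P_c,\,p\le N}\psi(p)=\lim_{N\to\infty}\E_{p\in\P,\,p\le N}\psi(p).
\]
\end{theorem}

Every equidistribution theorem for the primes on a nilmanifold therefore passes to $\P_c$. For instance, we get the following.

\begin{corollary}\label{C:nil}
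If $g$ acts ergodically on a connected nilmanifold $Y$, then $(g^py)_{p\in\P_c}$ is equidistributed in $Y$ for every $y\in Y$. If $P\in\R[t]$ has an irrational non-constant coefficient, then $(P(p))_{p\in\P_c}$ is equidistributed mod $1$.
\end{corollary}

\subsubsection{Convergence of ergodic averages}

\begin{theorem}\label{T:conv}
Let $\ell\in\N$ and let $F(m)$ be one of the following sequences.
\begin{enumerate}
\item[(a)] $F(m)=T_1^mf_1\cdots T_\ell^mf_\ell$, where $(X,\mathcal X,\mu,T_1,\dots,T_\ell)$ is a system.
\item[(b)] $F(m)=T^{P_1(m)}f_1\cdots T^{P_\ell(m)}f_\ell$, where $(X,\mathcal X,\mu,T)$ is a system and $P_j\in\Z[t]$.
\end{enumerate}
Then, for all $f_1,\dots,f_\ell\in L^\infty(\mu)$, the following limits exist in $L^2(\mu)$ and are equal:
\[
\lim_{N\to\infty}\E_{p\in\P_c,\,p\le N}F(p)=\lim_{N\to\infty}\E_{p\in\P,\,p\le N}F(p).
\]
\end{theorem}

\subsubsection{Applications to multiple recurrence and combinatorics}

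As for all primes, congruence obstructions force a shift by $1$. In the next two statements, $p-1$ can be replaced by $p+1$.

\begin{theorem}\label{T:rec}
For every system $(X,\mathcal X,\mu,T_1,\dots,T_\ell)$ and every set $A$ of positive measure,
\[
\lim_{N\to\infty}\E_{p\in\P_c,\,p\le N}\mu\big(A\cap T_1^{-(p-1)}A\cap\dots\cap T_\ell^{-(p-1)}A\big)>0 .
\]
The same holds with $T^{-P_j(p-1)}$ in place of $T_j^{-(p-1)}$, for a single transformation $T$ and any $P_1,\dots,P_\ell\in\Z[t]$ that vanish at $0$.
\end{theorem}

Furstenberg's correspondence principle now gives thin versions of the theorems of Furstenberg--Katznelson \cite{FK} and Bergelson--Leibman \cite{BL1}.

\begin{corollary}\label{C:comb}
Each of the following holds for a set of $p$ with positive lower relative density in $\P_c$.
\begin{enumerate}
\item[(a)] Given $E\subseteq\Z^d$ of positive upper density and $v_1,\dots,v_\ell\in\Z^d$, the set $E$ contains a configuration $m,\ m+(p-1)v_1,\dots,m+(p-1)v_\ell$.
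\item[(b)] Given $E\subseteq\Z$ of positive upper density and $P_1,\dots,P_\ell\in\Z[t]$ that vanish at $0$, the set $E$ contains a configuration $m,\ m+P_1(p-1),\dots,m+P_\ell(p-1)$.
\end{enumerate}
\end{corollary}

\subsection{Strategy of the proof and organization}

The usual way to sum over $\P_c$ is to expand the indicator of $\cS=\{\floor{n^c}:n\in\N\}$ into about $N^{1-1/c}$ oscillating terms, and to save that factor in each of them. The available saving decays with the complexity of the summand, and this is why the range of $c$ shrinks. Our argument needs no power saving from the summand at all.

It is known that $\cS$ contains long arithmetic progressions (see \cite{SY}, and \cite{FW} for polynomial patterns in general Hardy sequences). In Section \ref{S:cover} we show more. A typical set $\{b: ab\in\cS,\ a'b\in\cS\}$, of the kind that arises from a bilinear sum, is covered almost evenly by progressions whose common differences are uniformly distributed in a long interval. The proof only involves the phases that define $\cS$, so it imposes an absolute condition on $c$. After this covering, it suffices to have \emph{qualitative} cancellation along progressions with a generic difference, uniformly in the starting point.

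Qualitative cancellation cannot absorb the logarithms in Vaughan's identity. We avoid them by using the identity on the integers with no prime factor below $N^\e$. The losses are then powers of $1/\e$, while these integers are Gowers uniform on each progression up to an error that is exponentially small in $1/\e$. This proves Theorem \ref{T:nil} in Section \ref{S:main}.

In Section \ref{S:remaining} we show that the part of an ergodic average that is not governed by nilsequences is negligible along $\P_c$. For this a sieve upper bound suffices, an idea that we take from Tao and Ter\"av\"ainen \cite{TT1} (see also \cite{Le}). The cancellation along generic progressions comes from interchanging two limits, in the manner of \cite{BL2}. Related averages along all of $\cS$ were studied in \cite{Fr1} for one transformation and in \cite{Da,FrKu} for two.

\subsubsection{A simple example}
Take $\psi(m)=e(\alpha m^d)$ with $\alpha$ irrational. After the Cauchy--Schwarz inequality, a bilinear sum leads to $e(\alpha(a^d-a'^d)b^d)$, summed over those $b$ for which $ab$ and $a'b$ lie in $\cS$. On a progression $b=x+qh$, the phase is a polynomial in $h$ with leading coefficient $\alpha(a^d-a'^d)q^d$. This coefficient does not involve $x$, and it is equidistributed mod $1$ as $a,a',q$ vary. So Weyl's inequality gives cancellation on most progressions. The degree $d$ only affects how fast this happens.

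\subsection{Open problems and further directions}

Our results fall short of the expected picture in three ways. Our range of $c$ is much smaller than the range in which $\P_c$ is known to be infinite. We do not treat the Hardy field iterates of \cite{KT}. Finally, we do not combine the two parts of Theorem \ref{T:conv}.

\begin{conjecture}
Theorem \ref{T:conv} holds for $F(m)=T_1^{P_1(m)}f_1\cdots T_\ell^{P_\ell(m)}f_\ell$, for all systems and all $P_j\in\Z[t]$.
\end{conjecture}

It would also be interesting to treat other thin sets of primes, such as those of the form $a^2+b^4$.

\subsection{Notational conventions}

We put $\gamma=1/c$ and $\kappa=1-\gamma$, so that $0<\kappa<10^{-4}$. We write $[H]=\{1,\dots,H\}$ and $e(t)=e^{2\pi it}$, and $n\sim A$ means $A<n\le2A$. The fractional part of $t$ is $\{t\}$, its distance to $\Z$ is $\norm t_\T$, complex conjugation is $\mathcal C$, and $\E$ denotes an average. Implied constants may always depend on $c$. The symbol $o(1)$ refers to $N\to\infty$, and its rate may depend on all parameters that have been fixed before $N$.

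\section{Background}\label{S:background}

\subsection{Gowers norms and anti-uniform sequences}

For $u:[H]\to\C$, the quantity $\norm u_{U^s[H]}^{2^s}$ is the average of $\prod_{\omega\in\{0,1\}^s}\mathcal C^{|\omega|}u(h_0+\omega\cdot h)$ over those $(h_0,h)\in\Z^{s+1}$ for which all the arguments lie in $[H]$.

\begin{definition}
Let $s\ge2$. A sequence $\Psi$ on $\Z$, with values in a Hilbert space, is \emph{$(s,K)$-anti-uniform} if $\sup\norm\Psi\le K$ and
\[
\Bignorm{\E_{h\in[H]}u(h)\Psi(x+qh)}\le K\Big(\norm u_{U^s[H]}+(1+\norm u_\infty)^{2^s}H^{-2^{-s}}\Big)
\]
for all $x\in\Z$, $q,H\in\N$ and $u:[H]\to\C$. For a bounded sequence $\Psi$, we also set
\[
M_H(\Psi,q)=\sup_{x\in\Z}\Bignorm{\E_{h\in[H]}\Psi(x+qh)} .
\]
\end{definition}

\begin{known}[{\cite[Lemma 3.5]{FHK2}, in the form of \cite[Proposition 2.4]{KT}}]\label{K:anti}
For all $\ell,d$ there are $s,K$ such that $m\mapsto\prod_{j=1}^\ell T_j^{P_j(m)}f_j\in L^2(\mu)$ is $(s,K)$-anti-uniform, for every system, all $1$-bounded $f_j$ and all $P_j\in\Z[t]$ of degree at most $d$.
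\end{known}

\subsection{Nilmanifolds and correlation sequences}

A \emph{nilmanifold} is a quotient $Y=G/\Gamma$ of a nilpotent Lie group by a discrete cocompact subgroup. A \emph{nilsequence} is a uniform limit of sequences $\varphi(g^my)$ with $\varphi\in C(Y)$, $g\in G$ and $y\in Y$. One gets the same class if polynomial orbits are allowed, and also if $G$ is required to be connected and simply connected and $\varphi$ to be smooth \cite{Lei}. In the latter case we call $\varphi(g^my)$ a \emph{smooth nilsequence}.

The next lemma is a smooth variant of the argument in \cite[Section 11]{GT1}.

\begin{lemma}\label{L:nilanti}
Let $\psi$ be the sum of a smooth nilsequence and a periodic sequence. There are $s,K$ such that, for all $a,a'\in\N$, the sequences $b\mapsto\psi(ab)$ and $b\mapsto\psi(ab)\overline{\psi(a'b)}$ are $(s,K)$-anti-uniform.
\end{lemma}

\begin{proof}
Let $s\ge2$ exceed the step of $Y$. All cubes $(g^{m+\omega\cdot h}y)_{\omega\in\{0,1\}^s}$ lie in the Host--Kra nilmanifold of $Y$, on which the coordinate $\omega=0$ is determined by the others \cite[Proposition 11.5]{GT1}. The map that forgets this coordinate is injective and equivariant, so it is a smooth embedding into $Y^{2^s-1}$. Thus $\varphi$ of the forgotten coordinate extends to a smooth function on $Y^{2^s-1}$. Such a function is an absolutely convergent sum of tensor products. This gives an identity
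\begin{equation}\label{E:repro}
\psi(m)=\sum_i\nu_i\prod_{\omega\ne0}\psi_{i,\omega}(m+\omega\cdot h)\qquad(m\in\Z,\ h\in\Z^s),
\end{equation}
with $|\psi_{i,\omega}|\le1$ and $\sum|\nu_i|<\infty$. Polynomial phases of degree less than $s$ satisfy such an identity too, so the periodic summand can be included. Restricting to a progression does not change $\sum|\nu_i|$, and this quantity is multiplicative under products. Finally, we average \eqref{E:repro} over $h\in[H]^s$ and apply the Gowers--Cauchy--Schwarz inequality.
\end{proof}

A \emph{horizontal character} of $G/\Gamma$ is a continuous homomorphism $G\to\T$ that is trivial on $\Gamma$.

\begin{known}[Leibman \cite{Lei}; see also {\cite[Section 1]{GT2}}]\label{K:leib}
Let $\psi$ be a smooth nilsequence. There is $R\in\N$ such that $\psi(v+Rn)=\varphi_v(g_v(n)\Gamma_v)$ for $0\le v<R$. Here $G_v$ is a connected, simply connected nilpotent Lie group, $\varphi_v$ is Lipschitz on $G_v/\Gamma_v$, and $g_v$ is a polynomial sequence in $G_v$. Moreover, for each non-trivial horizontal character $\chi$, the polynomial $\chi\circ g_v$ has an irrational non-constant coefficient.
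\end{known}

\begin{known}[Green--Tao {\cite[Theorem 2.9]{GT2}}]\label{K:GT}
Let $G/\Gamma$ be a nilmanifold with $G$ connected and simply connected, and fix a rational filtration of $G$. Let $\varphi$ be Lipschitz with integral zero, and let $\delta>0$. There are a constant $C$ and a finite set of non-trivial horizontal characters with the following property. If $g$ is a polynomial sequence adapted to the filtration and $|\E_{h\in[H]}\varphi(g(h)\Gamma)|>\delta$, then for some $\chi$ in this set, every forward difference of positive order of $\chi\circ g$ at $0$ is within $C/H$ of an integer.
\end{known}

A \emph{correlation sequence of length $\ell$} has the form $\int f_0\cdot T_1^mf_1\cdots T_\ell^mf_\ell\,d\mu$, for a system and bounded functions $f_j$. Passing to the product system shows that a product of correlation sequences of length $\ell$ is again one. A sequence $z$ is \emph{null} if $\E_{m\in[N]}|z(m)|\to0$.

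\begin{known}[Leng \cite{Leng}; Frantzikinakis {\cite[Proposition 2.4]{Fr2}}]\label{K:leng}
Every correlation sequence is the sum of a nilsequence and a null sequence. Every nilsequence is a uniform limit on $\N$ of correlation sequences.
\end{known}

\subsection{Box seminorms}

\begin{known}[Walsh \cite{Wa}; see also \cite{ZK}]\label{K:walsh}
For every system, all bounded $f_j$ and all integer polynomials $P_{ij}$ in $k$ variables, the averages of $\prod_j(\prod_iT_i^{P_{ij}(n)})f_j$ converge in $L^2(\mu)$ along every F\o lner sequence in $\Z^k$.
\end{known}

Interleaving two F\o lner sequences shows that they give the same limit. For commuting transformations $R_1,\dots,R_s$ and intervals of integers $I_1,\dots,I_s$, we define the \emph{box average}
\[
\square(f;R_1,\dots,R_s;I_1,\dots,I_s)=\E_{h_i^0,h_i^1\in I_i}\int\prod_{\omega\in\{0,1\}^s}\mathcal C^{|\omega|}R_1^{h_1^{\omega_1}}\cdots R_s^{h_s^{\omega_s}}f\,d\mu\ \ge0 .
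\]
Its limit as all $|I_i|\to\infty$ is $\nnorm f^{2^s}_{R_1,\dots,R_s}$, the seminorm of Host \cite{Ho}. When every $R_i$ equals $T$, this is the Host--Kra seminorm $\nnorm f_{s,T}$ of \cite{HK}, which increases with $s$. If $s\ge2$, then the average over the variables of index other than $i$ is non-negative for each value of $(h_i^0,h_i^1)$. We may therefore restrict this pair to multiples of $n_i$, and we find that
\begin{equation}\label{E:scale}
\nnorm f_{R_1,\dots,R_s}=0\ \Longrightarrow\ \nnorm f_{R_1^{n_1},\dots,R_s^{n_s}}=0\qquad(s\ge2,\ n_i\ne0).
\end{equation}

\begin{known}[Host \cite{Ho}, following Austin \cite{Au}]\label{K:host}
Every system $(X,\mathcal X,\mu,R_1,\dots,R_s)$ has an extension in which $\nnorm f_{R_1,\dots,R_s}=0$ whenever $f$ is bounded and $\E(f\mid\mathcal I(R_1)\vee\dots\vee\mathcal I(R_s))=0$. Here $\mathcal I(R_i)$ is the $\sigma$-algebra of $R_i$-invariant sets.
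\end{known}

\begin{known}[Kravitz--Kuca--Leng {\cite[Theorem 1.6]{KKL}}]\label{K:KKL}
For all $\ell,d$ there are $t,C$ with the following property. Let $P_0=0,P_1,\dots,P_\ell\in\Z[h]$ have degree at most $d$. Suppose that, for $i\neq j$, the difference $P_j-P_i$ has degree $d_{ij}\ge1$ and leading coefficient $\beta_{ij}$. If the $f_j$ are $1$-bounded, $H\ge C\delta^{-C}$ and $\norm{\E_{h\in[H]}\prod_{j=1}^\ell T^{P_j(h)}f_j}_{L^2(\mu)}\ge\delta$, then each $f_j$ has box average at least $\delta^C/C$ with respect to the transformations $T^{\beta_{ij}}$ and the intervals $[-H^{d_{ij}},H^{d_{ij}}]$. Here every $i\ne j$ is taken $t$ times.
\end{known}

In \cite{KKL} this is stated for functions on a long interval $[L]$, with constants that do not depend on the coefficients. To get the form above, let $f_0$ be the conjugate of the average, apply their statement to the functions $n\mapsto f_j(T^nx)\mathbf 1_{[L]}(n)$, integrate in $x$, and let $L\to\infty$.

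\subsection{Number theoretic tools}

\begin{known}[Leitmann--Wolke \cite{LW}]\label{K:LW}
If $(v,R)=1$, then the number of $p\in\P_c$ with $p\le N$ and $p\equiv v\pmod R$ is $(1+o(1))N^\gamma/(\phi(R)\log N)$.
\end{known}

We need only one exponential sum estimate.

\begin{lemma}\label{L:exp}
Let $f(t)=\sum_{j=0}^2\xi_j(t/B)^{\gamma-j}$, where $\Xi=\max|\xi_j|$ satisfies $B^{1/10}\le\Xi\le B^3$. Then $\sum_{b\in J}e(f(b))\ll B^{1-1/84}$ for every interval $J\subseteq(B,2B]$.
\end{lemma}

\begin{proof}
For $1\le i\le4$, the function $u^{i+2-\gamma}B^if^{(i)}(Bu)$ is a polynomial in $u$ of degree at most $2$, whose largest coefficient is comparable to $\Xi$. Let $\eta=B^{-1/42}$. After removing $O(1)$ intervals of total length $O(\eta^{1/2}B)$, we are left with $O(1)$ intervals on which $f'$ is monotone and $\eta\Xi B^{-i}\ll|f^{(i)}|\ll\Xi B^{-i}$.

If $\Xi\le B^{1/2}$, the Kusmin--Landau inequality bounds the sum over each of them by $O(B/(\eta\Xi))$. Otherwise choose $i\in\{2,3,4\}$ such that $\theta=\Xi B^{-i}$ lies in $[B^{-3/2},B^{-1/2}]$. Van der Corput's test \cite[Theorems 5.9, 5.11 and 5.13]{Ti} gives the bound
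\[
\ll\eta^{-1}\big(B\theta^{1/(2^i-2)}+B^{1-2^{2-i}}\theta^{-1/(2^i-2)}\big)\ll\eta^{-1}B^{1-1/28}.
\]
All these contributions are $O(B^{1-1/84})$.
\end{proof}

Given $0<\e<1$, we call an integer \emph{rough} if it has no prime factor up to $N^\e$. We let $\rho=\rho_\e$ be the indicator of the rough integers, and we put
\[
W=W_\e=\floor{e^{1/\e}}!\,,\qquad\text{so that}\qquad W/\phi(W)\ll1/\e .
\]
The function $\rho$ is completely multiplicative, and the upper bound sieve gives
\begin{equation}\label{E:sieve}
\sum_{a\sim A}\rho(a)\ll\frac A{\e\log N}\qquad(A\ge N^\e/2).
\end{equation}
The proof of the next lemma follows the treatment of the Cram\'er model in \cite{TT2}.

\begin{lemma}\label{L:rough}
Let $s\ge2$ and $\eta>0$. There is $\sigma>0$ such that the following holds for every sufficiently small $\e$. If $W\mid q$, $H\ge N^\eta$ and $\Psi$ is $(s,K)$-anti-uniform, then, uniformly in $x,q,H,\Psi$,
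\[
\Bignorm{\E_{h\in[H]}(\rho\Psi)(x+qh)}\ll_s\frac q{\phi(q)}\cdot\frac1{\e\log N}\Big(\Bignorm{\E_{h\in[H]}\Psi(x+qh)}+Ke^{-\sigma/\e}+o(1)\Big).
\]
\end{lemma}

\begin{proof}
If a prime up to $N^\e$ divides both $x$ and $q$, the left side vanishes, so we assume otherwise. Put
\[
V=\prod_{p\le N^\e,\ p\nmid q}\Big(1-\frac1p\Big)\ll\frac q{\phi(q)\,\e\log N},\qquad u(h)=\frac{\rho(x+qh)}V-1 .
\]
As $\norm u_\infty\ll\log N$, it suffices to show that $\norm u_{U^s[H]}\ll e^{-\sigma/\e}+o(1)$.

Let $\mathcal K$ be the set of $(h_0,h)$ in the definition of this norm. It consists of the lattice points of a convex body, and its size is comparable to $H^{s+1}$. Fix $\Omega\subseteq\{0,1\}^s$ and let $\Pi=\prod_{\omega\in\Omega}(x+q(h_0+\omega\cdot h))$. No prime $p\le N^\e$ that divides $q$ divides $\Pi$. If $p\nmid q$, then $p>e^{1/\e}$ and the vectors $(1,\omega)$ are pairwise independent mod $p$. So $p\mid\Pi$ on a proportion $g(p)=|\Omega|/p+O(p^{-2})$ of the residue classes.

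For squarefree $n\le H^{1/4}$ coprime to $q$, we have $n\mid\Pi$ at $g(n)|\mathcal K|+O(nH^s)$ points of $\mathcal K$, where $g$ is multiplicative. The fundamental lemma of the sieve \cite[Lemma 6.3]{IK}, with level $H^{1/4}$, now gives
\[
\E_{\mathcal K}\rho(\Pi)=V^{|\Omega|}\big(1+O(e^{-1/\e})+O(e^{-\eta/(4\e)})\big)+O(H^{-1/2}).
\]
When we expand $\norm u_{U^s[H]}^{2^s}$ as an alternating sum over $\Omega$, the main terms cancel.
\end{proof}

\begin{lemma}\label{L:roughequi}
Fix $\e$, an irrational $\alpha$ and $d\in\N$, and let $\tau_N\to0$. Uniformly for $\theta\in\R$ and $N^\e/2\le A\le N$, there are $o(A/\log N)$ rough integers $a\sim A$ with $\norm{\alpha a^d+\theta}_\T\le\tau_N$.
\end{lemma}

\begin{proof}
Take $\e'<\e$, so that $\rho_\e\le\rho_{\e'}$. Let $\Phi$ be the Fej\'er kernel of order $L$, multiplied by $2/L$. It is non-negative, exceeds $1$ near $0$, has mean $2/L$, and its Fourier coefficients have absolute sum $2$. By \eqref{E:repro}, the sequence $\Phi(\alpha a^d+\theta)$ is $(d+1,O_d(1))$-anti-uniform. By Weyl's theorem, its average on any progression of step $W_{\e'}$ and length at least $N^{\e/2}$ is $2/L+o(1)$. We apply Lemma \ref{L:rough}, with $\e'$ and $\eta=\e/2$, in each residue class mod $W_{\e'}$. The number that we want to estimate is then
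\[
\ll_d\frac A{\e'^2\log N}\Big(\frac1L+e^{-\sigma/\e'}+o(1)\Big).
\]
Let $N\to\infty$, then $L\to\infty$, and then $\e'\to0$.
\end{proof}

\section{Covering by generic progressions}\label{S:cover}

Put $\Delta(t)=(t+1)^\gamma-t^\gamma$. An integer $m$ belongs to $\cS$ exactly when $[m^\gamma,(m+1)^\gamma)$ contains an integer. In other words,
\begin{equation}\label{E:PS}
m\in\cS\iff\{-m^\gamma\}<\Delta(m).
\end{equation}

We use the following setup in this section and the next. The parameter $\e$ is fixed, and $N$ is large in terms of $\e$. The numbers $A\ge1/2$ and $B\ge N^{1/2}/2$ satisfy $N/4\le AB\le2N$. We are given $r\in\{0,1,2\}$ integers $a_1,\dots,a_r\sim A$, and we assume that $A\ge N^{1/4}$ if $r=2$. For an interval $J\subseteq(B,2B]$, we consider the set
\[
E=\{b\in J\cap\Z:\ a_ib\in\cS\text{ for all }1\le i\le r\}.
\]
The case $r=0$ lets us treat all primes at the same time. Finally,
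\[
\lambda=N^{-\kappa},\qquad H=\floor{N^\kappa},\qquad Q=BN^{-2/5},\qquad\cQ=\{q\sim Q:\ W\mid q\}.
\]
Note that $\Delta(a_ib)$ is comparable to $\lambda$ and that $Q\ge N^{1/10}/2$.

\begin{proposition}\label{P:cover}
When $r=2$, discard a suitable set of $O(\lambda^3A^2)$ pairs $(a_1,a_2)$; otherwise discard nothing. Then, for every $J$ and every $1$-bounded sequence $\Psi$ in a Hilbert space,
\[
\Bignorm{\sum_{b\in E}\Psi(b)}\ll\lambda^rB\Big(\E_{q\in\cQ}M_H(\Psi,q)+\lambda^{1/2}\Big).
\]
\end{proposition}

\begin{proof}
If $r=0$, we replace $b$ by $b+qh$ at a cost of $O(QH)$, and average over $h\in[H]$ and $q\in\cQ$. So assume that $r\ge1$.

\smallskip
\emph{Step 1: Equidistribution of the Taylor coefficients.}
For $0\le j\le2$, the coefficient of $h^j$ in the expansion of $(a_i(b+qh))^\gamma$ is
\[
\vartheta_{ij}(b;q)=\binom\gamma ja_i^\gamma b^{\gamma-j}q^j .
\]
For $q,q'\in\cQ$, let $\Theta(b)\in\T^{5r}$ have as its coordinates the numbers $\vartheta_{i0}(b;q)=(a_ib)^\gamma$, together with $\vartheta_{ij}(b;q)$ and $\vartheta_{ij}(b;q')$ for $j=1,2$. Define
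\[
D=\sup_{J',\,U}\ \frac1B\Big|\#\{b\in J':\Theta(b)\in U\}-|J'|\,|U|\Big|,
\]
where $J'$ runs over subintervals of $(B,2B]$ and $U$ over products of arcs. We claim that
\begin{equation}\label{E:disc}
\E D\ll N^{-1/200}\le\lambda^{50}.
\end{equation}
The average is over independent $q,q'\in\cQ$ and, if $r=2$, also over $a_1,a_2\sim A$.

Let $k\in\Z^{5r}$ with $0<\norm k_\infty\le N^{1/10}$. Then $k\cdot\Theta(b)=\sum_{j=0}^2\xi_j(b/B)^{\gamma-j}$, where
\[
\xi_j=\binom\gamma jB^{\gamma-j}\sum_{i=1}^ra_i^\gamma n_{ij},\qquad n_{i0}=k_{i0},\qquad n_{ij}=k_{ij}q^j+k'_{ij}q'^j\quad(j=1,2).
\]
Choose $(i,j)$ for which the components of $k$ in $n_{ij}$ do not all vanish. We have $|n_{ij}|\ge Q^jN^{-1/40}$ except with probability $O(N^{-1/40})$. This is clear if $j=0$. Otherwise $n_{ij}$ is monotone in $q$ or in $q'$, with derivative at least $Q^{j-1}$ in absolute value.

If $r=2$, we now fix $q,q'$ and vary $a_i$. The sum $a_1^\gamma n_{1j}+a_2^\gamma n_{2j}$ is monotone in $a_i$, with derivative $\gg A^{\gamma-1}Q^jN^{-1/40}$ in absolute value. Thus, for both values of $r$, the sum in the definition of $\xi_j$ has size $\gg A^\gamma Q^jN^{-1/20}$ except with probability $O(N^{-1/40})$. Outside this event,
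\[
N^{0.14}\ll N^{\gamma-4/5-1/20}\ll\max_j|\xi_j|\ll N^{1.1}.
\]
Since $N^{1/2}\ll B\ll N$, Lemma \ref{L:exp} applies. Hence
\[
\E\ \sup_{J'}\frac1B\Big|\sum_{b\in J'}e(k\cdot\Theta(b))\Big|\ll N^{-1/168}.
\]
The Erd\H os--Tur\'an--Koksma inequality gives $\E D\ll N^{-1/168}(\log N)^{10}$, which proves \eqref{E:disc}. By Markov's inequality, after discarding $O(\lambda^3A^2)$ pairs when $r=2$, we have
\begin{equation}\label{E:disc2}
\E_{q,q'\in\cQ}D\ll\lambda^{47}.
\end{equation}

\emph{Step 2: The covering is almost even.}
Let $E_q$ be the set of $b\in E$ such that
\[
\norm{\vartheta_{i1}(b;q)}_\T\le\lambda^3\quad\text{and}\quad\norm{\vartheta_{i2}(b;q)}_\T\le\lambda^5\qquad(1\le i\le r),
\]
and put $w_q=(4\lambda^8)^{-r}\mathbf 1_{E_q}$. Let $Z=\int_J\prod_i\Delta(a_it)\,dt$, so that $Z\ll\lambda^rB$.

Cut $J$ into $O(1/\lambda)$ intervals of length at most $\lambda B$. On each of them $\Delta(a_ib)$ varies by $O(\lambda^2)$. So by \eqref{E:PS}, the conditions that define $E$, $E_q$ and $E_q\cap E_{q'}$ are sandwiched on each interval between two conditions of the form $\Theta(b)\in U$. It follows that each of
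\[
|E|,\qquad\sum_bw_q(b),\qquad\sum_bw_q(b)w_{q'}(b)
\]
equals $Z+O(\lambda^{r+1}B+\lambda^{-33}DB)$. By \eqref{E:disc2}, the errors are $O(\lambda^{r+1}B)$ on average over $q,q'$. In particular,
\begin{equation}\label{E:mass}
\E_{q\in\cQ}\Big|\sum_bw_q(b)-Z\Big|\ll\lambda^{r+1}B .
\end{equation}
Expanding the square, we also get $\sum_{b\in E}(\E_qw_q(b)-1)^2\ll\lambda^{r+1}B$. The Cauchy--Schwarz inequality then gives
\begin{equation}\label{E:even}
\sum_b\Big|\E_{q\in\cQ}w_q(b)-\mathbf 1_E(b)\Big|\ll\lambda^{r+1/2}B .
\end{equation}

\emph{Step 3: The weights are almost invariant.}
For $|h|\le H$, Taylor's theorem gives
\[
\vartheta_{ij}(b+qh;q)=\sum_{l=j}^2\binom ljh^{l-j}\vartheta_{il}(b;q)+O(H^3N^{-1/5}).
\]
Suppose that $b\in E_q$. On passing to $b+qh$, the quantities $\vartheta_{i0},\vartheta_{i1},\vartheta_{i2}$ move mod $1$ by $O(\lambda^2),O(\lambda^4),O(\lambda^6)$ respectively, and $\Delta(a_ib)$ moves by $O(\lambda^2)$. They are confined to arcs whose lengths are comparable to $\lambda,\lambda^3,\lambda^5$.

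Hence $b+qh\in E_q$ unless one of two things happens. Either $b$ is within $2QH$ of an endpoint of $J$, or one of the $3r$ quantities lies in a proportion $O(\lambda)$ of its arc, next to an endpoint. The first case has total $w_q$-weight $O(QH\lambda^{-16})=O(\lambda^3B)$. The second is counted as in Step 2, and has weight $O(\lambda^{r+1}B+\lambda^{-33}DB)$. Applying this to both $h$ and $-h$, we obtain
\begin{equation}\label{E:inv}
\E_{q\in\cQ}\max_{h\in[H]}\sum_b|w_q(b-qh)-w_q(b)|\ll\lambda^{r+1}B .
\end{equation}
By \eqref{E:even} and \eqref{E:inv},
\[
\sum_{b\in E}\Psi(b)=\E_{q\in\cQ}\sum_bw_q(b)\E_{h\in[H]}\Psi(b+qh)+O(\lambda^{r+1/2}B).
\]
We bound the inner average by $M_H(\Psi,q)\le1$ and use \eqref{E:mass}.
\end{proof}

We now insert the rough numbers. For a fixed $H_0\in\N$, put
\[
\cM(\Psi)=\Big(\E_{q\in\cQ}M_{H_0}(\Psi,q)^2\Big)^{1/2}.
\]

\begin{proposition}\label{P:main}
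For each $s\ge2$ there is $\sigma>0$ such that the following holds for every sufficiently small $\e$ and all fixed $K,H_0$. Under the assumptions of Proposition \ref{P:cover}, every $(s,K)$-anti-uniform sequence $\Psi$ satisfies
\[
\Bignorm{\sum_{b\in E}\rho(b)\Psi(b)}\ll_s\frac{\lambda^rB}{\e^2\log N}\big(\cM(\Psi)+Ke^{-\sigma/\e}+o(1)\big),
\]
uniformly in $A,B,J,a_1,\dots,a_r$ and $\Psi$.
\end{proposition}

\begin{proof}
Apply Proposition \ref{P:cover} to $\rho\Psi/K$, and then Lemma \ref{L:rough} with $\eta=\kappa/2$. Cutting $[H]$ into blocks of length $H_0$ shows that $M_H(\Psi,q)\le M_{H_0}(\Psi,q)+o(1)$. The claim follows from the Cauchy--Schwarz inequality in $q$, since
\[
\E_{q\in\cQ}(q/\phi(q))^2\ll(W/\phi(W))^2\ll\e^{-2}.\qedhere
\]
\end{proof}

\section{The main comparison}\label{S:main}

\begin{proof}[Proof of Theorem \ref{T:nil}]
We divide the argument into five steps.

\subsection*{Step 1: Removing the periodic part}
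By uniform approximation, we may assume that $\psi$ is a smooth nilsequence with $|\psi|\le1/2$. Take $R$ and $\varphi_v$ from Theorem \ref{K:leib}. Let $\psi_{\rm per}(m)$ be the integral of $\varphi_v$ when $m\equiv v\pmod R$, and put $\psi_0=\psi-\psi_{\rm per}$, so that $|\psi_0|\le1$. By Theorem \ref{K:LW} and the prime number theorem in progressions, $\psi_{\rm per}$ has the same mean value along $\P_c$ and along $\P$.

We will show that $\psi_0$ has mean value zero along $\P_c$. Taking $r=0$ in each use of Proposition \ref{P:main} gives the same conclusion along $\P$, where it is due to Green and Tao \cite{GT3}. Let $\Lambda$ be the von Mangoldt function. Proper prime powers are negligible, because $\gamma>1/2$. So, by partial summation and dyadic decomposition, it suffices to prove that
\begin{equation}\label{E:goal}
\lim_{\e\to0}\ \limsup_{N\to\infty}\ \sup_I\frac1{N^\gamma}\Big|\sum_{m\in I\cap\cS}\Lambda(m)\rho(m)\psi_0(m)\Big|=0,
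\end{equation}
where $I$ runs over the subintervals of $(N,2N]$. We fix $\e$ so small that $R\mid W$, and we fix $0<\delta<1$. Put
\[
\Psi_a(b)=\psi_0(ab),\qquad\Psi_{a,a'}(b)=\psi_0(ab)\overline{\psi_0(a'b)}.
\]
By Lemma \ref{L:nilanti}, these sequences are $(s,K)$-anti-uniform, with $s,K$ depending only on $\psi$.

\subsection*{Step 2: Cancellation along generic progressions}
Call $a$ \emph{bad} if $\cM(\Psi_a)>\delta$ for some $Q\ge N^{1/10}/2$, and define bad pairs $(a,a')$ in the same way. We claim that $H_0$ can be chosen so that the following holds as $N\to\infty$. The integer $1$ is not bad. Moreover, uniformly for $N^\e/2\le A\le N$, there are $o(A/\log N)$ bad rough integers $a\sim A$, and $o(A^2/\log^2N)$ bad pairs of rough integers $a,a'\sim A$.

We give the proof for pairs. For single integers, one omits the terms that involve $a'$. If $(a,a')$ is bad, then $M_{H_0}(\Psi_{a,a'},q)>\delta/2$ for a proportion at least $\delta^2/2$ of the $q\in\cQ$. Fix such a $q$. Since $R\mid q$, the sequence $\Psi_{a,a'}(x+qh)$ is obtained by evaluating one of finitely many Lipschitz functions of integral zero on $G_v/\Gamma_v\times G_{v'}/\Gamma_{v'}$ along the orbit
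\[
h\longmapsto\big(g_v(n+aqh/R),\ g_{v'}(n'+a'qh/R)\big).
\]
Here $v,v',n,n'$ are integers that depend on $x$. Theorem \ref{K:GT} provides a non-trivial horizontal character $(\chi,\chi')$, from a finite set that depends only on $\psi$ and $\delta$. The forward differences at $0$ of the polynomial
\[
\chi\circ g_v(n+aqh/R)+\chi'\circ g_{v'}(n'+a'qh/R)
\]
are $O_{\psi,\delta}(1/H_0)$ mod $1$.

Multiply by a common denominator of the rational coefficients of $\chi\circ g_v$ and $\chi'\circ g_{v'}$. These coefficients then become integers and can be dropped. By Theorem \ref{K:leib}, the larger of the two remaining degrees is some $d\ge1$. The $d$-th difference in $h$ does not depend on $n$ or $n'$. We conclude that
\begin{equation}\label{E:beta}
\norm{\beta q^d}_\T\ll_{\psi,\delta}1/H_0,\qquad\text{where }\beta=\alpha a^d+\alpha'a'^d .
\end{equation}
The triple $(d,\alpha,\alpha')$ belongs to a finite set that depends only on $\psi$ and $\delta$, and at least one of $\alpha,\alpha'$ is irrational.

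By the pigeonhole principle, one triple satisfies \eqref{E:beta} for a proportion $\gg_{\psi,\delta}1$ of the $q\in\cQ$. Take $H_0$ large in terms of $\psi$ and $\delta$. Then the Erd\H os--Tur\'an inequality gives a positive integer $k\ll_{\psi,\delta}1$ with $|\E_{q\in\cQ}e(k\beta q^d)|\gg_{\psi,\delta}1$. Weyl's inequality, in the form \cite[Proposition 4.3]{GT2}, gives a positive integer $k'\ll_{\psi,\delta,W}1$ with
\[
\norm{k'\alpha a^d+k'\alpha'a'^d}_\T\ll_{\psi,\delta,W}N^{-1/10}.
\]
There are boundedly many conditions of this type. For each of them, we apply Lemma \ref{L:roughequi} to a variable with an irrational coefficient, and \eqref{E:sieve} to the other one. This proves the bounds in the claim. For the single integer $a=1$, the condition fails for large $N$, because $\alpha$ is irrational.

\subsection*{Step 3: Vaughan's identity on the rough numbers}
Let $U=N^{1/3}$. In the next display $\mu$ is the M\"obius function, and subscripts indicate restrictions of the support. On $(N,2N]$, Vaughan's identity \cite[Section 13.4]{IK} reads
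\[
\Lambda=\mu_{\le U}*\log-(\mu_{\le U}*\Lambda_{\le U})*1+\mu_{>U}*(\Lambda_{>U}*1).
\]
The two functions in parentheses are bounded by $\log$ in absolute value. We multiply by the completely multiplicative function $\rho$, and we split the middle term according to whether its first variable exceeds $U$. After partial summation, the sum in \eqref{E:goal} is
\begin{equation}\label{E:vaughan}
\ll\Sigma_1\log N+\Sigma_2\log^2N .
\end{equation}
Here
\[
\Sigma_1=\sum_{a\le U}\rho(a)\sup_{J\subseteq(N/a,\,2N/a]}\Big|\sum_{b\in J,\ ab\in\cS}\rho(b)\Psi_a(b)\Big|,
\]
and $\Sigma_2$ is the supremum of the absolute values of the sums
\begin{equation}\label{E:typeII}
\sum_{a\sim A}\sum_{b\sim B}x_ay_b\,\mathbf 1_{I\cap\cS}(ab)\,\psi_0(ab),\qquad|x_a|\le\rho(a),\quad|y_b|\le\rho(b),
\end{equation}
with $U/2\le A\le B$ and $N/4\le AB\le2N$. We write
\[
\mathcal E=\delta+Ke^{-\sigma/\e}+o(1),
\]
and we may assume that $\mathcal E\ll1$.

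\subsection*{Step 4: The linear sums}
We use Proposition \ref{P:main} with $r=1$ and $B=N/a$. Since $\lambda N=N^\gamma$, it gives
\[
\Sigma_1\ll_s\frac{N^\gamma}{\e^2\log N}\sum_{a\le U}\frac{\rho(a)}a\big(\cM(\Psi_a)+Ke^{-\sigma/\e}+o(1)\big).
\]
Every rough $a>1$ exceeds $N^\e$. So \eqref{E:sieve} shows that $\sum_{a\le U}\rho(a)/a\ll1/\e$, and Step 2 shows that the bad $a$ contribute $o(1)$ to this sum. Thus
\[
\Sigma_1\ll_s\frac{N^\gamma\,\mathcal E}{\e^3\log N}.
\]

\subsection*{Step 5: The bilinear sums}
By the Cauchy--Schwarz inequality with weight $\rho(b)$, the square of the absolute value of \eqref{E:typeII} is at most
\[
\Big(\sum_{b\sim B}\rho(b)\Big)\sum_{a,a'\sim A}\rho(a)\rho(a')\Big|\sum_{\substack{b\in J_{a,a'}\\ ab,\,a'b\in\cS}}\rho(b)\Psi_{a,a'}(b)\Big|,
\]
where $J_{a,a'}\subseteq(B,2B]$ is an interval. The pairs discarded in Proposition \ref{P:cover} contribute $O(\lambda^3A^2B)$ to the sum over $a,a'$, which is negligible. To the other pairs we apply Proposition \ref{P:main} with $r=2$. By Step 2 and \eqref{E:sieve},
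\[
\Sigma_2^2\ll_s\sup_{A,B}\ \frac B{\e\log N}\cdot\frac{A^2}{\e^2\log^2N}\cdot\frac{\lambda^2B}{\e^2\log N}\cdot\mathcal E\ll\frac{N^{2\gamma}\,\mathcal E}{\e^5\log^4N}.
\]

Hence \eqref{E:vaughan} is $O_s(N^\gamma\e^{-3}\mathcal E^{1/2})$. We let $N\to\infty$, then $\delta\to0$, and finally $\e\to0$. This proves \eqref{E:goal}.
\end{proof}

Corollary \ref{C:nil} follows, since both of its statements hold along $\P$ by \cite{GT3}.

\section{Proofs of the remaining theorems}\label{S:remaining}

In this section $\mathcal P$ stands for either $\P$ or $\P_c$.

\subsection{Ergodic averages along generic progressions}

For a bounded sequence $\Psi$ in a Hilbert space, we define
\[
\fm(\Psi)=\sup_{V\in\N}\ \limsup_{H\to\infty}\ \limsup_{Q\to\infty}\Big(\E_{q\sim Q,\ V\mid q}M_H(\Psi,q)^2\Big)^{1/2}.
\]
This is a seminorm, and it is at most $\sup\norm\Psi$. The next lemma is the only place in this section where primes are estimated. It applies in particular to non-negative scalar sequences.

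\begin{lemma}\label{L:major}
Let $\Phi$ be an $(s,K)$-anti-uniform sequence of positive semidefinite operators, in the space of Hilbert--Schmidt operators on some Hilbert space. For all $\e$ that are small in terms of $s$,
\[
\limsup_{N\to\infty}\Bignorm{\E_{p\in\mathcal P,\,p\le N}\Phi(p)}\ll_s\e^{-2}\big(\fm(\Phi)+Ke^{-\sigma/\e}\big).
\]
\end{lemma}

\begin{proof}
The primes in $(N,2N]$ are rough. So $\sum_{p\in\P_c,\,p\sim N}\Phi(p)\le\sum_{m\in\cS,\,m\sim N}\rho(m)\Phi(m)$ as operators, and the Hilbert--Schmidt norm respects this order on positive operators. We apply Proposition \ref{P:main} with $r=1$, $a_1=1$ and $B=N$. Then we sum over dyadic ranges, use Theorem \ref{K:LW}, and let $H_0\to\infty$. For $\P$ we take $r=0$.
\end{proof}

To estimate $\fm$, we interchange the limits in $H$ and $Q$.

\begin{lemma}\label{L:swap}
Let $R_1,\dots,R_s$ commute, and let $f$ be bounded with $\nnorm f_{R_1^{n_1},\dots,R_s^{n_s}}=0$ for all non-zero integers $n_i$. Let $d_i,V\in\N$, and let $I_i(H)$ be intervals whose lengths tend to infinity. Then
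\[
\lim_{H\to\infty}\ \lim_{Q\to\infty}\ \E_{q\sim Q,\ V\mid q}\square\big(f;R_1^{q^{d_1}},\dots,R_s^{q^{d_s}};I_1(H),\dots,I_s(H)\big)=0 .
\]
\end{lemma}

\begin{proof}
We are averaging a polynomial multiple correlation, in the variables $q/V$ and $h_i^0,h_i^1$, over a box in $\Z^{2s+1}$. By Theorem \ref{K:walsh} the inner limit exists, and all sequences of such boxes with $H,Q\to\infty$ give the same limit. If $H$ grows fast enough in terms of $Q$, this limit is $0$ by hypothesis. The lemma follows by letting $Q$ grow fast enough in terms of $H$.
\end{proof}

\begin{proposition}\label{P:periodic}
Let $F$ be as in Theorem \ref{T:conv}(a), and let $\eta>0$. There is a periodic sequence $F'$ in $L^2(\mu)$ with $\fm(F-F')\le\eta$.
\end{proposition}

\begin{proof}
We use induction on $\ell$, and we may assume that the functions are $1$-bounded. Let $\ell=1$. Up to a small error in $L^2(\mu)$, the function $f_1$ is the sum of a function that is invariant under a power of $T_1$ and a function $f$ whose spectral measure $\nu$ gives no mass to the rationals. The first summand contributes a periodic sequence. For the second,
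\[
\E_{q\sim Q,\ V\mid q}\Bignorm{\E_{h\in[H]}T_1^{qh}f}^2=\int\E_{q\sim Q,\ V\mid q}\Big|\E_{h\in[H]}e(qh\theta)\Big|^2d\nu(\theta)\longrightarrow\frac{\norm f^2}H
\]
as $Q\to\infty$. So its contribution has $\fm=0$.

Now let $\ell\ge2$. Put $T_0=\mathrm{id}$ and $R_j=T_\ell T_j^{-1}$ for $0\le j<\ell$. The $R_j$ generate the same group as the $T_j$. We may pass to the extension given by Theorem \ref{K:host}, because conditional expectation preserves periodicity and does not increase $\fm$. Up to a small error in $L^2$, the function $f_\ell$ is then the sum of a bounded function with $\nnorm\cdot_{R_0,\dots,R_{\ell-1}}=0$ and finitely many products $g_0\cdots g_{\ell-1}$, where $g_j$ is bounded and $R_j$-invariant. If $f_\ell$ is such a product, then
\[
F(m)=g_0\prod_{j=1}^{\ell-1}T_j^m(f_jg_j),
\]
and the induction hypothesis applies.

It remains to show that $\fm(F)=0$ when $\nnorm{f_\ell}_{R_0,\dots,R_{\ell-1}}=0$. Let $f_0$ be the conjugate of $\E_{h\in[H]}F(x+qh)$, and let $I=[\floor{\sqrt H}]$. In $\E_{h\in[H]}\int f_0\cdot F(x+qh)\,d\mu$, we replace $h$ by $h+h_0+\dots+h_{\ell-1}$ and average over all $h_j\in I$. This costs $O_\ell(H^{-1/2})$. Next we compose the integrand with $\prod_{j<\ell}T_j^{-qh_j}$. For $j<\ell$, the factor that contains $f_j$ is now independent of $h_j$, while $f_\ell$ is acted on by $\prod_{j<\ell}R_j^{qh_j}$. After $\ell$ applications of the Cauchy--Schwarz inequality, we obtain
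\[
M_H(F,q)^2\le\square(f_\ell;R_0^q,\dots,R_{\ell-1}^q;I,\dots,I)^{1/2^\ell}+O_\ell(H^{-1/2}).
\]
We conclude by \eqref{E:scale} and Lemma \ref{L:swap}.
\end{proof}

\subsection{Proof of the convergence results}

For $v\in L^2(\mu)$, we regard $v\otimes\bar v\in L^2(\mu\times\mu)$ as the positive operator $u\mapsto\langle u,v\rangle v$. Testing against a unit vector shows that
\begin{equation}\label{E:tensor}
\Bignorm{\E_pv_p}^2\le\Bignorm{\E_pv_p\otimes\bar v_p}
\end{equation}
for every finite family $(v_p)$. Note that $F\otimes\bar F$ has the same form as $F$, on the product system. We assume throughout that the $f_j$ are $1$-bounded.

\begin{proof}[Proof of Theorem \ref{T:conv}(a)]
We first prove weak convergence. Let $f_0\in L^\infty(\mu)$. By Theorem \ref{K:leng}, we can write $\int f_0\cdot F(m)\,d\mu=\psi(m)+z(m)$, with $\psi$ a nilsequence and $z$ null. By Theorem \ref{T:nil}, it suffices to show that
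\begin{equation}\label{E:null}
\E_{p\in\mathcal P,\,p\le N}|z(p)|\longrightarrow0 .
\end{equation}
Fix $\eta>0$. By Theorem \ref{K:leng} again, there is a difference $z'$ of two correlation sequences with $|z-z'|\le\eta$ on $\N$. For $n\in\N$, put $\Phi_n=|z'/(4\eta)|^{2n}$. Then $\Phi_n\le4^{-n}$ on $\N$, outside a set of density zero. Expanding the power, we see that $\Phi_n$ is a linear combination of correlation sequences whose length does not depend on $n$. By Theorem \ref{K:anti}, it is $(s,K^n)$-anti-uniform for some $s$ and $K\ge1$ that do not depend on $n$.

We claim that $\fm(\Phi_n)\le4^{-n}$. For any $\tau>0$, Proposition \ref{P:periodic} gives a sequence $\Phi'$, of some period $V$, with $\fm(\Phi_n-\Phi')\le\tau$. So there are $H$ and a multiple $q$ of $V$ such that
\[
\Big|\E_{h\in[H]}\Phi_n(x+qh)-\Phi'(x)\Big|\le2\tau\qquad\text{for all }x .
\]
Every residue class mod $V$ contains an $x\in\N$ for which all the points $x+qh$ avoid the exceptional set. Hence $|\Phi'|\le4^{-n}+2\tau$ everywhere, and $\fm(\Phi_n)\le4^{-n}+3\tau$. This proves the claim.

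For large $n$, Lemma \ref{L:major} with $\e=\sigma/(n\log(4K))$ now gives
\[
\limsup_{N\to\infty}\E_{p\in\mathcal P,\,p\le N}\Phi_n(p)\ll_{s,K}n^24^{-n}.
\]
Letting $n\to\infty$, we see that $|z'(p)|\le4\eta$ outside a subset of $\mathcal P$ of relative density zero. Since $z$ is bounded and $\eta$ is arbitrary, \eqref{E:null} follows.

We now upgrade weak convergence to norm convergence. Let $G=F\otimes\bar F$, which is $(s,K)$-anti-uniform for some new $s,K$. Fix a small $\e$ and put $\eta=e^{-\sigma/\e}$. Proposition \ref{P:periodic} gives a periodic $G'$ with $\fm(G-G')\le\eta$. As $G'$ takes finitely many values, there is an orthogonal projection $\Pi$ of finite corank on $L^2(\mu)$ such that $\norm{\Pi G'(m)\Pi}\le\eta$ for all $m$. The sequence $\Phi=\Pi G\Pi=\Pi F\otimes\overline{\Pi F}$ is $(s,K)$-anti-uniform and has $\fm(\Phi)\le2\eta$. By \eqref{E:tensor} and Lemma \ref{L:major},
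\[
\limsup_{N\to\infty}\Bignorm{\Pi\E_{p\in\mathcal P,\,p\le N}F(p)}^2\ll_{s,K}\e^{-2}e^{-\sigma/\e}.
\]
The right side tends to $0$ with $\e$. So the averages eventually lie arbitrarily close to a finite-dimensional subspace. A weakly convergent sequence with this property converges in norm.
\end{proof}

\begin{proof}[Proof of Theorem \ref{T:conv}(b)]
By the ergodic decomposition and dominated convergence, we may assume that $T$ is ergodic. Put $P_0=0$. After merging factors and removing those with constant iterates, we may also assume that $P_j-P_i$ has degree $d_{ij}\ge1$ for all $i\ne j$. Let $\beta_{ij}$ be its leading coefficient. Take $t$ from Theorem \ref{K:KKL} and put $k=\ell t$.

Suppose that $\nnorm{f_j}_{k+2,T}=0$ for some $j$. Then $\nnorm{f_j\otimes\bar f_j}_{k+1,T\times T}=0$ by \cite{HK}. Let $G=F\otimes\bar F$. As a polynomial in $h$, the difference $(P_j-P_i)(x+qh)$ has leading coefficient $\beta_{ij}q^{d_{ij}}$, which does not depend on $x$. We apply Theorem \ref{K:KKL} to $T\times T$. If $H\ge C\delta^{-C}$ and $M_H(G,q)>\delta$, then the box average of $f_j\otimes\bar f_j$ with respect to the transformations $(T\times T)^{\beta_{ij}q^{d_{ij}}}$ is at least $\delta^C/C$. By \eqref{E:scale} and the monotonicity of the seminorms, Lemma \ref{L:swap} applies to this box average. Together with Markov's inequality, it shows that $\fm(G)=0$. Now Theorem \ref{K:anti}, Lemma \ref{L:major} with $\e\to0$, and \eqref{E:tensor} show that the averages of $F$ along $\mathcal P$ tend to $0$.

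We may therefore replace each $f_j$ by its conditional expectation on the Host--Kra factor of order $k+1$. This factor is an inverse limit of nilsystems \cite{HK}. After an approximation in $L^2(\mu)$, we may assume that $X$ is a nilmanifold, that $T$ is a translation and that the $f_j$ are continuous. For each $x\in X$, the sequence $m\mapsto F(m)(x)$ is then a nilsequence. The result follows from Theorem \ref{T:nil} and dominated convergence.
\end{proof}

\subsection{Proof of the recurrence results}

\begin{proof}[Proof of Theorem \ref{T:rec}]
We apply Theorem \ref{T:conv}(a) with $f_j=T_j^{-1}\mathbf 1_A$, or Theorem \ref{T:conv}(b) with $f_j=\mathbf 1_A$ and the polynomials $P_j(t-1)$, and we integrate over $A$. This shows that the limit along $\P_c$ exists and equals the limit along $\P$. The latter is positive by the proof of the recurrence theorem in \cite{FHK2}, which gives a positive lower bound for the contribution of the primes that are congruent to $1$ modulo a suitable fixed integer. For $p+1$, one uses the residue class $-1$ instead.
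\end{proof}

\begin{proof}[Proof of Corollary \ref{C:comb}]
By Theorem \ref{T:rec}, the measure of the intersection is positive for a set of $p$ of positive lower relative density in $\P_c$. In the system that the correspondence principle \cite{Fu,FK} associates with $E$, every such $p$ yields the required configuration.
\end{proof}

\end{document}
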